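\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\kk}{\mathbf k}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\Prim}{\operatorname{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\T}{\mathcal T}
\newcommand{\Ss}{\mathcal S}
\newcommand{\m}{\mathfrak m}

\newtheorem*{maintheorem}{Theorem \ref{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The number of connected Hopf algebras of dimension $p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

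\begin{document}

\begin{abstract}
Let $\kk$ be a field with $q$ elements and characteristic $p$. We show that a pointed Hopf algebra of dimension $p^n$ over $\kk$ is a filtered deformation of a truncated polynomial algebra, and we describe it by $O(n^3)$ coordinates. Then we prove a counting theorem that uses only the quadratic terms of the equations among these coordinates. Finally, we show that there are $q^{n^3/8+O(n^2)}$ connected Hopf algebras of dimension $p^n$, and that the same estimate holds for pointed ones. For finite group schemes of order $p^n$ the number is $q^{2n^3/27+O(n^2)}$. The implied constants are absolute.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. Over an algebraically closed field of characteristic $p$, Wang \cite{Wa1} found exactly eight connected Hopf algebras of dimension $p^2$. The classification in dimension $p^3$ was carried out in \cite{NWW1,Wa2,NWW2}, and it already contains infinite families. For pointed Hopf algebras of $p$-power dimension, see \cite{NgW} and its references. In this paper, we determine the asymptotic size of the classification problem in dimension $p^n$, uniformly in $p$. The answer is that connected Hopf algebras, and even pointed ones, depend on $n^3/8+O(n^2)$ parameters.

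The model is the enumeration of $p$-groups, whose dual group algebras are connected. Higman \cite{Hi} and Sims \cite{Si} proved that there are $p^{2n^3/27+O(n^{8/3})}$ groups of order $p^n$. Newman and Seeley lowered the error to $O(n^{5/2})$; see \cite{BNV}. The error $O(n^2)$, conjectured by Sims, was reached only recently. Li and Qiao \cite{LQ} determined the quadratic term, and Su and Xia \cite{SX} showed that almost all $p$-groups have class two. Sims's method has also been adapted to commutative algebras \cite{Po} and to finite rings \cite{BM}. It relies on nilpotency, which is not available here: a connected Hopf algebra such as $u(\mathfrak{sl}_2)$, for odd $p$, has no normal Hopf subalgebras other than the two trivial ones. Our proof uses no central series, no classification of simple objects, and none of the upper bounds just quoted.

Section 2 fixes notation. In Section 3, we show that every pointed Hopf algebra of dimension $p^n$ is obtained from
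\[
B=\kk[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p),\qquad x_i\ \text{primitive},
\]
by adding terms of lower order (Proposition \ref{degenerate}). This builds on the description of associated graded Hopf algebras in \cite[\S3]{Wa1}.

Section 4 concerns infinitesimal deformations of $B$. Apart from $O(n^2)$ parameters, a first order deformation is determined by a bracket and a cobracket on the span of the $x_i$ (Lemma \ref{firstorder}). Two such deformations obstruct each other when the output of one is an input of the other (Lemma \ref{obstruction}).

In Section 5, we turn these parameters into coordinates for the Hopf algebras themselves. The equations among the coordinates are complicated, and we never write them down. We show only that the obstructions of Section 4 restrict the places at which two Hopf algebras can first differ (Theorem \ref{coordinates}). In Section 6, an entropy argument converts this restriction into an upper bound (Theorem \ref{counting}).

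Finally, Section 7 gives a family of connected Hopf algebras that attains the bound, and the main result follows.

\begin{maintheorem}
Let $q$ be a power of $p$. Up to isomorphism over $\mathbb F_q$:
\begin{itemize}
\item[(1)] the number of connected Hopf algebras of dimension $p^n$ is $q^{n^3/8+O(n^2)}$, and so is the number of pointed Hopf algebras of dimension $p^n$;
\item[(2)] the number of finite group schemes of order $p^n$ is $q^{2n^3/27+O(n^2)}$, and so is the number of restricted Lie algebras of dimension $n$.
\end{itemize}
The implied constants do not depend on $p$ or $q$.
\end{maintheorem}

In particular, the commutative or cocommutative ones make up a proportion of only $q^{-11n^3/216+O(n^2)}$ of the connected Hopf algebras. The corresponding count of moduli over an algebraically closed field is Corollary \ref{moduli}.

\section{Preliminaries}

Unless stated otherwise, the base field is $\kk=\mathbb F_q$, of characteristic $p$. A Hopf algebra $H$ is \textbf{connected} if its coradical is $\kk$. We call it \textbf{pointed} if $H\otimes\overline{\kk}$ is pointed in the usual sense. Thus all connected Hopf algebras and all cocommutative Hopf algebras are pointed. We write $H^+$ for the augmentation ideal, $\Prim(H)$ for the primitive space, and $y\wedge z=y\otimes z-z\otimes y$.

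The Hopf algebra $B$ is $\mathbb Z^n$-graded by $\deg x_i=e_i$, and $\Prim(B)$ is spanned by the $x_i$. The degree of a homogeneous linear map is the degree of its input \emph{minus} the degree of its output. Consider the graded spaces
\begin{align*}
C^1&=\Hom(B^+,B^+),\\
C^2&=\Hom(B^+\otimes B^+,B^+)\oplus\Hom(B^+,B^+\otimes B^+),\\
C^3&=\Hom(B^{\otimes3},B)\oplus\Hom(B^{\otimes2},B^{\otimes2})\oplus\Hom(B,B^{\otimes3}).
\end{align*}
Elements of $C^1$ and $C^2$ are extended by zero on inputs containing a factor $1$. For $\theta=(\mu,\delta)\in C^2$, let $B_\theta$ be the space $B$ with $\mu$ added to its multiplication and $\delta$ added to its comultiplication. Let $\Phi(\theta)\in C^3$ record the failure of associativity, of multiplicativity of the comultiplication, and of coassociativity. Then $B_\theta$ is a bialgebra if and only if $\Phi(\theta)=0$.

Expanding the three axioms gives
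\begin{equation}\label{expand}
\Phi(\theta)=d\theta+\Phi_2(\theta,\theta)+\Phi_3(\theta,\theta,\theta)+\Phi_4(\theta,\theta,\theta,\theta),
\end{equation}
where $d$ is linear and preserves degrees, and each $\Phi_j$ is multilinear and adds degrees. Put $\langle\varphi,\psi\rangle=\Phi_2(\varphi,\psi)+\Phi_2(\psi,\varphi)$, and let $d_\theta\colon C^2\to C^3$ be the derivative of $\Phi$ at $\theta$.

For $\alpha\in C^1$, transporting the structure of $B[\epsilon]$ along $1+\epsilon\alpha$, where $\epsilon^2=0$, gives $B_{\epsilon\partial\alpha}$. This defines a linear map $\partial\colon C^1\to C^2$ that preserves degrees and satisfies $d\partial=0$. These are the first terms of the Gerstenhaber--Schack complex \cite{GS}. Fix a graded complement $W$ of $\partial C^1$ in $C^2$, and set
\[
Z=W\cap\Ker d.
\]
Note that $dW=dC^2$.

\begin{definition}
A \textbf{weight} is an injective additive map $w\colon\mathbb Z^n\to\mathbb R$. For a nonzero vector $v$ in a $\mathbb Z^n$-graded space, $\ord v$ is the least value of $w$ on the degrees of the nonzero components of $v$, and $\lead v$ is the corresponding component. We set $\ord0=\infty$, and call $v$ \textbf{positive} if $\ord v>0$.
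\end{definition}

\begin{lemma}\label{orders}
Fix a weight. Let $\theta,\psi\in C^2$ be positive and let $\varphi\in C^2$, with $\varphi,\psi\neq0$. Then:
\begin{itemize}
\item[(1)] $\ord(d_\theta\varphi-d\varphi)>\ord\varphi$;
\item[(2)] $\ord\big(\Phi(\theta+\psi)-\Phi(\theta)-d_\theta\psi\big)\ge2\ord\psi$;
\item[(3)] $\ord\big(d_{\theta+\psi}\varphi-d_\theta\varphi-\langle\psi,\varphi\rangle\big)>\ord\psi+\ord\varphi$.
\end{itemize}
\end{lemma}

\begin{proof}
Use \eqref{expand}. In (1), every term has one argument $\varphi$ and at least one argument $\theta$. In (2), every term has at least two arguments $\psi$. In (3), every term has an argument $\varphi$, an argument $\psi$, and at least one more argument. In each case all remaining arguments are positive.
\end{proof}

\begin{definition}
Let $I=\{\pm1,\dots,\pm n\}$ and $e_{-i}=-e_i$. The degree of a subset of $I$ is the sum of the $e_i$ over its elements. A \textbf{triple} is a three-element subset of $I$ whose elements have distinct absolute values and do not all have the same sign. It is a \textbf{bracket triple} if it has two positive elements, and a \textbf{cobracket triple} otherwise.

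Triples $\tau$ and $\sigma$ are \textbf{linked} if some $i\in\tau$ has $-i\in\sigma$, and the four remaining elements have distinct absolute values. The set of these four elements is denoted by $\tau\circ\sigma$. Its degree is $\deg\tau+\deg\sigma$.
\end{definition}

\section{Associated graded Hopf algebras of pointed Hopf algebras}

The following proposition combines the coradical filtration, as in \cite[\S3]{Wa1}, with the augmentation filtration, as in \cite{Qu}.

\begin{proposition}\label{degenerate}
Let $H$ be a pointed Hopf algebra of dimension $p^n$. There are a weight and a positive $\theta\in W$ such that $H\cong B_\theta$.
\end{proposition}

\begin{proof}
We pass to an associated graded Hopf algebra three times.

Since $\kk$ is perfect, the coradical $H_0$ becomes the group algebra of a group $G$ over $\overline{\kk}$. Hence $H_0$ is a Hopf subalgebra, and the coradical filtration gives a graded Hopf algebra $H'=\gr H$ \cite[Lemma 5.2.8]{Mo}. By the Nichols--Zoeller theorem \cite[\S3.1]{Mo}, $G$ is a $p$-group. So $H_0^+$ is nilpotent, and therefore the augmentation ideal $J$ of $H'$ is nilpotent.

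Next filter $H'$ by the graded ideals $J^r$, placed in filtration degree $-r$. The associated graded Hopf algebra $H''$ is generated by the primitive elements in $J/J^2$. Thus $H''=u(L)$, where $L=\Prim(H'')$ is a $\mathbb Z^2$-graded restricted Lie algebra of dimension $n$ \cite[Prop. 13.2.3]{Sw}.

Finally, filter $u(L)$ by the length of products of elements of $L$. By the PBW theorem, a homogeneous basis of $L$ identifies the associated graded Hopf algebra with $B$. Each $x_i$ is then homogeneous, of some degree $g_i\in\mathbb Z^3$.

At each step, choose a splitting of the filtration that respects the earlier gradings, the unit and the counit. This gives $H\cong B_\theta$, where every component of $\theta$ lowers the $\mathbb Z^3$-degree in the lexicographic order. Choose a linear form $\ell$ on $\mathbb Z^3$ that is positive on the finitely many lexicographically positive vectors which occur. A small generic perturbation of $e_i\mapsto\ell(g_i)$ is then a weight for which $\theta$ is positive.

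It remains to move $\theta$ into $W$. Suppose that the projection of $\theta$ to $\partial C^1$ along $W$ is nonzero, with leading term $\partial\alpha$ for a homogeneous $\alpha$. Then $\alpha$ is positive, and hence nilpotent. Transport along $1-\alpha$ replaces $\theta$ by $\theta-\partial\alpha$ plus terms of order greater than $\ord\alpha$. This preserves positivity and increases the order of the projection to $\partial C^1$. Since $C^2$ has finitely many degrees, the process stops.
\end{proof}

\begin{lemma}\label{chambers}
As the weight varies, the subspace of positive elements of $C^2$ takes at most $q^{3n^2}$ values.
\end{lemma}

\begin{proof}
This subspace depends only on the signs of $w$ on the nonzero degrees of $C^2$. These degrees have entries of absolute value at most $2p-2$, so there are $r<(4p)^n$ of them. An arrangement of $r$ hyperplanes cuts $\mathbb R^n$ into at most $(r+1)^n\le(4p)^{n^2}\le q^{3n^2}$ regions.
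\end{proof}

\section{Infinitesimal deformations of truncated polynomial algebras}

Write $\omega(x)=\sum_{i=1}^{p-1}\frac{(p-1)!}{i!(p-i)!}\,x^i\otimes x^{p-i}$. We use the following case of \cite[Prop. 6.2]{Wa1}, which descends from $\overline{\kk}$ to $\kk$: the second cohomology of the cobar complex of $B$ has a basis given by the classes of $x_i\otimes x_j$ for $i<j$ and of $\omega(x_i)$.

\begin{lemma}\label{firstorder}
Let $\varphi=(\mu,\delta)\in\Ker d$. There are scalars $b_{ij}^l$, $f_i^l$, $c_l^{ij}$, $v_l^i$, for $i<j$, such that in $B_{\epsilon\varphi}$
\[
[x_i,x_j]=\epsilon\sum_l b_{ij}^lx_l,\qquad x_i^p=\epsilon\sum_lf_i^lx_l,
\]
and $\delta(x_l)$ is cohomologous to
\[
\sum_{i<j}c_l^{ij}\,x_i\otimes x_j+\sum_iv_l^i\,\omega(x_i).
\]
If all these scalars vanish, then $\varphi\in\partial C^1$. In particular, they define an injective linear map on $Z$, and $\dim Z\le n^3+n^2$.
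\end{lemma}

\begin{proof}
The bialgebra $A=B_{\epsilon\varphi}$ is commutative modulo $\epsilon$, so multiples of $\epsilon$ are central in $A\otimes A$. We have $\Delta_A(x_i)=x_i\otimes1+1\otimes x_i+\epsilon\delta(x_i)$. It follows that $[x_i,x_j]$ and $x_i^p$ are primitive in $A$. Both are multiples of $\epsilon$, so they lie in $\epsilon\Prim(B)$. Coassociativity says that $\delta(x_l)$ is a cocycle in the cobar complex of $B$. This defines the scalars, which depend linearly on $\varphi$.

Suppose that they all vanish. Then each $\delta(x_l)$ is a coboundary, so there is $h_l\in B^+$ such that $x_l+\epsilon h_l$ is primitive in $A$. These elements commute and have zero $p$-th powers. Hence $x_l\mapsto x_l+\epsilon h_l$ defines a bialgebra map $B[\epsilon]\to A$ that is the identity modulo $\epsilon$. This means that $\varphi\in\partial C^1$. Finally, the number of scalars is $2n\binom n2+2n^2=n^3+n^2$.
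\end{proof}

The scalars $b_{ij}^l$, $c_l^{ij}$, $f_i^l$, $v_l^i$ depend only on the components of $\varphi$ of degrees
\[
e_i+e_j-e_l,\qquad e_l-e_i-e_j,\qquad pe_i-e_l,\qquad e_l-pe_i,
\]
respectively. When $i,j,l$ are distinct, we label $b_{ij}^l$ by the bracket triple $\{i,j,-l\}$ and $c_l^{ij}$ by the cobracket triple $\{l,-i,-j\}$. The other scalars are called \textbf{auxiliary}. There are at most $4n^2$ of them, and none has the degree of a triple.

Coboundaries and the $\omega(x_i)$ are symmetric tensors, so
\begin{equation}\label{cobracket}
\delta(x_l)-\delta(x_l)^{\op}=\sum_{i<j}c_l^{ij}\,x_i\wedge x_j.
\end{equation}

The next lemma is an instance of Drinfeld's observation that deformations of this kind satisfy the Lie bialgebra identities \cite{Dr}.

\begin{lemma}\label{obstruction}
Let $\tau$ and $\sigma$ be linked triples. If $\varphi,\psi\in Z$ are nonzero and homogeneous, of degrees $\deg\tau$ and $\deg\sigma$, then $\langle\varphi,\psi\rangle\notin dC^2$.
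\end{lemma}

\begin{proof}
Suppose that $\langle\varphi,\psi\rangle=-d\chi$. Put $R=\kk[t_1,t_2]/(t_1^2,t_2^2)$ and $\m=(t_1,t_2)$. By \eqref{expand},
\[
A=B_{t_1\varphi+t_2\psi+t_1t_2\chi}
\]
is a bialgebra over $R$. Write $\Delta$ for its comultiplication and $D=\Delta-\Delta^{\op}$. As in any bialgebra, the commutator satisfies the Jacobi identity, $D$ satisfies the co-Jacobi identity, and
\begin{equation}\label{cocycle}
D[y,z]=[Dy,\Delta z]+[\Delta^{\op}y,Dz].
\end{equation}
Modulo $\m$, the bialgebra $A$ is commutative and cocommutative, and $\m^3=0$. So in evaluating these identities on generators, we need $[x_j,x_{j'}]$ and $Dx_j$ only modulo $\m^2$, and $\Delta x_j$ only modulo $\m$.

By symmetry, assume that $i\in\tau$ and $-i\in\sigma$ with $i>0$. Write $\doteq$ for equality up to a nonzero scalar. By Lemma \ref{firstorder} and \eqref{cobracket}, modulo $\m^2$ there are exactly two nonzero expressions among the $[x_j,x_{j'}]$ and $Dx_j$, up to antisymmetry. The one coming from $\varphi$ is
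\[
\text{(A)}\quad[x_i,x_a]\doteq t_1x_b\qquad\text{or}\qquad\text{(A$'$)}\quad Dx_i\doteq t_1\,x_a\wedge x_b,
\]
and the one coming from $\psi$ is
\[
\text{(B)}\quad[x_l,x_m]\doteq t_2x_i\qquad\text{or}\qquad\text{(B$'$)}\quad Dx_l\doteq t_2\,x_i\wedge x_m.
\]
The indices $i,a,b,l,m$ are distinct. Each of the four cases is contradictory.
\begin{itemize}
\item For (A) and (B), the Jacobi identity on $x_l,x_m,x_a$ has the single nonzero term $[[x_l,x_m],x_a]\doteq t_1t_2x_b$.
\item For (A$'$) and (B), take $y=x_l$ and $z=x_m$ in \eqref{cocycle}. The left side is a nonzero multiple of $t_1t_2\,x_a\wedge x_b$, and the right side is zero.
\item For (A) and (B$'$), take $y=x_l$ and $z=x_a$ in \eqref{cocycle}. The left side is zero, and the right side is a nonzero multiple of $t_1t_2\,x_b\wedge x_m$.
\item For (A$'$) and (B$'$), we have $(D\otimes1)Dx_l\doteq t_1t_2\,(x_a\wedge x_b)\otimes x_m$. Its cyclic sum consists of six distinct basis tensors, so the co-Jacobi identity fails.\qedhere
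\end{itemize}
\end{proof}

\section{Coordinates for pointed Hopf algebras}

In this section, we fix a weight $w$ and order the triples by the values $w(\deg\tau)$. Let $\Sigma$ be the set of positive $\theta\in W$ with $\Phi(\theta)=0$.

\begin{lemma}\label{difference}
If $\theta,\theta'\in\Sigma$ are distinct, then $\lead(\theta'-\theta)\in Z$.
\end{lemma}

\begin{proof}
Put $\psi=\theta'-\theta$. Parts (1) and (2) of Lemma \ref{orders} give $\ord(d\psi)>\ord\psi$, so $d(\lead\psi)=0$. Also $\lead\psi\in W$, because $W$ is graded.
\end{proof}

For $\theta\in\Sigma$, let $N(\theta)$ be the collection of four-element subsets $\rho\subseteq I$, with distinct absolute values, that have the following property: some element of $d_\theta W$ has a leading term of degree $\deg\rho$ lying outside $dC^2$.

\begin{lemma}\label{few}
We have $|N(\theta)|\le2n^3$.
\end{lemma}

\begin{proof}
The leading terms of the elements of $d_\theta W$ span a graded space $M$, with $\dim M=\dim d_\theta W\le\dim W$. By Lemma \ref{orders}(1), $M$ contains $dW=dC^2$, which has dimension $\dim W-\dim Z$. Hence $\dim M/dC^2\le\dim Z\le2n^3$. Distinct members of $N(\theta)$ give distinct degrees in which $M/dC^2$ is nonzero.
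\end{proof}

Let $\T$ be a totally ordered set of triples. Two vectors in $\kk^\T$ \textbf{first differ at} $\tau$ if $\tau$ is the least triple at which their entries differ.

\begin{definition}\label{obstructed}
A subset $\Omega\subseteq\kk^\T$ is \textbf{obstructed} if to each $\theta\in\Omega$ one can attach a collection $N(\theta)$ of at most $2n^3$ four-element subsets of $I$ such that the following holds. Let $\tau<\sigma$ be linked, and let $\theta,\theta',\theta''\in\Omega$. If $\theta,\theta'$ first differ at $\tau$, and $\theta',\theta''$ first differ at $\sigma$, then $\tau\circ\sigma\in N(\theta)$.
\end{definition}

\begin{theorem}\label{coordinates}
The set $\Sigma$ can be partitioned into at most $q^{4n^2}$ parts, each in bijection with an obstructed subset of $\kk^\T$, where $\T$ is the set of all triples. The same holds for the set of $\theta\in\Sigma$ with $B_\theta$ cocommutative, where now $\T$ is the set of bracket triples.
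\end{theorem}

\begin{proof}
Choose a projection $W\to Z$ that preserves degrees. Composing it with the scalars of Lemma \ref{firstorder} gives linear coordinates on $W$. Partition $\Sigma$ by the values of the auxiliary coordinates, and let $\Omega$ be one part.

Let $\theta,\theta'\in\Omega$ be distinct. By Lemmas \ref{difference} and \ref{firstorder}, $\lead(\theta'-\theta)$ has a nonzero coordinate. This coordinate is not auxiliary, so it is labelled by a triple $\tau$. Therefore $\Omega$ embeds in $\kk^\T$, and $\theta,\theta'$ first differ at $\tau$ precisely when $\lead(\theta'-\theta)$ has degree $\deg\tau$. If $B_\theta$ and $B_{\theta'}$ are cocommutative, then the comultiplication part of $\lead(\theta'-\theta)$ is symmetric. In that case $\tau$ is a bracket triple by \eqref{cobracket}, so the bracket triples suffice as coordinates.

Now let $\theta,\theta',\theta''$ and $\tau<\sigma$ be as in Definition \ref{obstructed}. Put $\psi=\theta'-\theta$ and $\varphi=\theta''-\theta'$. Since $\Phi(\theta')=\Phi(\theta'')=0$, Lemma \ref{orders}(2) gives
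\[
\ord(d_{\theta'}\varphi)\ge2\ord\varphi>\ord\psi+\ord\varphi.
\]
By Lemma \ref{orders}(3), it follows that
\[
d_\theta\varphi=-\langle\lead\psi,\lead\varphi\rangle+\big(\text{terms of order}>\ord\psi+\ord\varphi\big).
\]
The first term has degree $\deg(\tau\circ\sigma)$, and it lies outside $dC^2$ by Lemma \ref{obstruction}. As $\varphi\in W$, we conclude that $\tau\circ\sigma\in N(\theta)$. Lemma \ref{few} completes the proof.
\end{proof}

\section{Cardinality of obstructed sets}

In this section, $\T$ is either the set of all triples or the set of bracket triples, with an arbitrary total order. We put $\kappa=1/8$ in the first case and $\kappa=2/27$ in the second. The source of these constants is the following count. If $X\subseteq I$ has $a$ positive and $b$ negative elements, then
\begin{equation}\label{extremal}
\big|\{\tau\in\T:\tau\subseteq X\}\big|\le\kappa|X|^3.
\end{equation}
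Indeed, the left side is at most $ab(a+b)/2$ in the first case and at most $a^2b/2$ in the second.

Let $\Omega\subseteq\kk^\T$ be nonempty and let $\theta\in\Omega$. Among the elements of $\Omega$ that agree with $\theta$ before $\tau$, let $\pi_\tau(\theta)$ be the proportion that also agree with it at $\tau$. For $\Ss\subseteq\T$, set
\[
s_\theta(\Ss)=-\sum_{\tau\in\Ss}\log_q\pi_\tau(\theta).
\]
The product of all the $\pi_\tau(\theta)$ is $1/|\Omega|$. Hence
\begin{equation}\label{total}
s_\theta(\T)=\log_q|\Omega|\qquad\text{for every }\theta\in\Omega.
\end{equation}
Call $\tau$ \textbf{active} for $\theta$ if some element of $\Omega$ first differs from $\theta$ at $\tau$. Only active triples contribute to $s_\theta$.

The following lemma is a form of Kraft's inequality from coding theory \cite[Ch. 5]{CT}.

\begin{lemma}\label{kraft}
\begin{itemize}
\item[(1)] For every $\Ss\subseteq\T$, we have $\sum_{\theta\in\Omega}q^{s_\theta(\Ss)}\le q^{|\Ss|}|\Omega|$.
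\item[(2)] Let $\Omega'\subseteq\Omega$. For each $\theta\in\Omega'$, let $A(\theta)\subseteq\T$ be such that no element of $\Omega'$ first differs from $\theta$ at a member of $A(\theta)$. Then $\sum_{\theta\in\Omega'}q^{s_\theta(A(\theta))}\le|\Omega|$.
\end{itemize}
\end{lemma}

\begin{proof}
The initial segments of the vectors in a subset of $\Omega$ form a rooted tree. Suppose that its edges carry nonnegative labels, and that the labels leaving each vertex have sum at most $1$. Then the products of the labels along the paths from the root to the leaves have sum at most $1$. Note also that
\[
q^{s_\theta(\Ss)}/|\Omega|=\prod_{\tau\notin\Ss}\pi_\tau(\theta).
\]

For (1), use the tree of $\Omega$. Label the edges at level $\tau$ by $1/q$ if $\tau\in\Ss$, and by $\pi_\tau$ otherwise.

For (2), use the tree of $\Omega'$. Label an edge by $1$ if it is the only edge leaving its vertex, and by $\pi_\tau$ otherwise. The path of $\theta$ does not branch at any level in $A(\theta)$. So the product of its labels is at least $\prod_{\tau\notin A(\theta)}\pi_\tau(\theta)$.
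\end{proof}

\begin{theorem}\label{counting}
There is an absolute constant $C$ such that every obstructed set $\Omega\subseteq\kk^\T$ satisfies $|\Omega|\le q^{\kappa n^3+Cn^2}$.
\end{theorem}

\begin{proof}
Since $|\T|\le n^3$, we may assume that $n$ exceeds a suitable absolute constant. Put $\eta=\kappa/2$, and fix $0<\xi<1$ such that
\[
\xi+\xi\log_2(2e/\xi)<\eta/4.
\]
For $i\in I$, let $L_i$ be the set of members of $\T$ that contain $i$. Thus $|L_i|\le2n^2$. For $\sigma\in\T$ and $\theta\in\Omega$, put
\[
A_\sigma(\theta)=\{\tau\in\T:\ \tau<\sigma,\ \tau\text{ and }\sigma\text{ are linked},\ \tau\circ\sigma\notin N(\theta)\}.
\]
For $X\subseteq I$ and a set $F$ of two-element subsets of $I$, let $\Ss_{X,F}$ be the set of members of $\T$ that are contained in $X$ or contain a member of $F$.

\smallskip
\emph{Step 1: a typical element.} We claim that some $\theta\in\Omega$ satisfies the following three conditions.
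\begin{itemize}
\item[(i)] $s_\theta(A_\sigma(\theta))\le n$ for every $\sigma$ that is active for $\theta$.
\item[(ii)] $s_\theta(\Ss)\le\eta n^2/4$ for every $i\in I$ and every $\Ss\subseteq L_i$ with $|\Ss|\le\xi n^2$.
\item[(iii)] $s_\theta(\Ss_{X,F})\le|\Ss_{X,F}|+n^2$ for every $X$ and every $F$ with $|F|\le24n/\xi$.
\end{itemize}

Choose $\theta$ uniformly at random. Fix $\sigma$, and let $\Omega'$ be the set of elements for which $\sigma$ is active. By Definition \ref{obstructed}, no element of $\Omega'$ first differs from $\theta$ at a member of $A_\sigma(\theta)$. By Lemma \ref{kraft}(2) and Markov's inequality, (i) fails for this $\sigma$ with probability at most $q^{-n}$. So (i) fails with probability at most $n^32^{-n}$.

By Lemma \ref{kraft}(1), for a fixed $\Ss$ and $t\ge0$ the event $s_\theta(\Ss)>|\Ss|+t$ has probability at most $q^{-t}\le2^{-t}$. Condition (ii) involves at most $2n(2e/\xi)^{\xi n^2}$ sets, and each fails with probability at most $2^{-(\eta/4-\xi)n^2}$. Condition (iii) involves $2^{O(n\log n)}$ sets, and each fails with probability at most $2^{-n^2}$. All three failure probabilities tend to zero, uniformly in $q$. This proves the claim.

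Fix such a $\theta$ and drop it from the notation. Let $F$ be the set of two-element subsets of $I$ that lie in at least $\xi n^2/2$ members of $N$. Each member of $N$ has six two-element subsets, so $|F|\le24n/\xi$. Call $i\in I$ \textbf{heavy} if $s(L_i)\ge\eta n^2$, and put
\[
M_i=\{\sigma\in L_{-i}:\ \sigma\setminus\{-i\}\notin F\}.
\]

\smallskip
\emph{Step 2: if $i$ is heavy, then $s(M_i)\le2n/\xi$.} Let $\sigma\in M_i$ be active. Say that $\tau\in L_i$ is good for $\sigma$ if it is linked with $\sigma$ and $\tau\circ\sigma\notin N$.

At most $8n$ members of $L_i$ are not linked with $\sigma$. For the others, the sets $\tau\circ\sigma$ are distinct and contain $\sigma\setminus\{-i\}$, so fewer than $\xi n^2/2$ of them lie in $N$. Thus at most $\xi n^2$ members of $L_i$ are not good. By (ii), the good ones contribute at least $3\eta n^2/4$ to $s$.

By (i), the good $\tau<\sigma$ contribute at most $n$. So the good $\tau>\sigma$ contribute more than $\eta n^2/4$. By (ii) again, more than $\xi n^2$ of these are active. For each such $\tau$ we have $\sigma\in A_\tau$. Summing over $\sigma$ and using (i) once more, we obtain
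\[
\xi n^2\,s(M_i)\le\sum_{\tau\in L_i\text{ active}}s(A_\tau)\le2n^3.
\]

\smallskip
\emph{Step 3: the bound.} Let $i$ be heavy. The set $L_{-i}\setminus M_i$ has at most $|F|\le\xi n^2$ elements. By (ii) and Step 2,
\[
s(L_{-i})\le\eta n^2/4+2n/\xi<\eta n^2,
\]
so $-i$ is not heavy. Hence the set $X$ of heavy elements has size $n-r$ for some $r\ge0$, and there are exactly $2r$ elements $j\in I$ such that neither $j$ nor $-j$ is heavy.

A triple outside $\Ss_{X,F}$ either contains one of these $2r$ elements or lies in $M_i$ for some $i\in X$. Moreover, $|\Ss_{X,F}|\le\kappa(n-r)^3+2n|F|$ by \eqref{extremal}. Now \eqref{total}, (iii) and Step 2 give
\[
\log_q|\Omega|\le\kappa(n-r)^3+2r\eta n^2+(1+50/\xi)n^2.
\]
Since $2\eta=\kappa$ and $(n-r)^3+rn^2\le n^3$, the theorem follows.
\end{proof}

\section{Connected Hopf algebras of dimension $p^n$}

We begin with the lower bound, following the pattern of Higman's construction for groups \cite{Hi}. Write $n=a+b$, and choose arbitrary scalars $\beta_{ij}^l$ and $\gamma_i^{lm}$ for $1\le i<j\le b$ and $1\le l,m\le a$, with $l<m$ in $\gamma_i^{lm}$. Let $H(\beta,\gamma)$ be the algebra generated by central elements $u_1,\dots,u_a$ and by $y_1,\dots,y_b$, with relations
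\[
u_l^p=0,\qquad y_i^p=0,\qquad[y_i,y_j]=\sum_l\beta_{ij}^lu_l.
\]
Put $\gamma_i=\sum_{l<m}\gamma_i^{lm}u_l\otimes u_m$, and define
\[
\Delta(u_l)=u_l\otimes1+1\otimes u_l,\qquad\Delta(y_i)=y_i\otimes1+1\otimes y_i+\gamma_i.
\]

\begin{proposition}\label{family}
$H(\beta,\gamma)$ is a connected Hopf algebra of dimension $p^n$. Among the pairs $(\beta,\gamma)$ with $\gamma_1,\dots,\gamma_b$ linearly independent, each isomorphism class occurs at most $q^{a^2+b^2}$ times.
\end{proposition}

\begin{proof}
Let $U$ and $Y$ be the spans of the $u_l$ and of the $y_i$. The bracket $\beta$ makes $U\oplus Y$ a Lie algebra with $(\operatorname{ad}z)^2=0$ for all $z$. By Jacobson's theorem \cite[Ch. V, Thm. 11]{Ja}, it has a $p$-map that vanishes on the given basis. As an algebra, $H=H(\beta,\gamma)$ is its restricted enveloping algebra, so $\dim H=p^n$.

Each $\gamma_i$ is central in $H\otimes H$ and satisfies $\gamma_i^p=0$, so $\Delta$ respects the relations. It is coassociative because $\gamma_i\in U\otimes U$. Filter $H$ by giving the $u_l$ degree $1$ and the $y_i$ degree $3$. This is a bialgebra filtration with $\kk$ in degree zero, so $H$ is a connected Hopf algebra. Its associated graded Hopf algebra is $B$.

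Let $K$ be the subalgebra generated by $U$. It is central and cocommutative. Suppose that $h\in H$ satisfies
\[
\Delta h-h\otimes1-1\otimes h\in U\otimes U.
\]
If $h$ has filtration degree at least $3$, then its top term is primitive in $B$, and so lies in $Y$. Elements of degree at most $2$ lie in $K$. Hence $h\in Y+K$ in all cases.

Now assume that the $\gamma_i$ are linearly independent. Then $\Delta-\Delta^{\op}$ is injective on $Y$ and zero on $K$, so $\Prim(H)=\Prim(K)=U$. An isomorphism $H(\beta',\gamma')\to H$ therefore sends the $u_l'$ to a basis of $U$ and the $y_i'$ into $Y+K$. The images of $[y_i',y_j']$ and of $(\Delta-\Delta^{\op})y_i'$ depend only on the $Y$-components of the images of the $y_i'$. So $(\beta',\gamma')$ is determined by an $a\times a$ matrix and a $b\times b$ matrix.
\end{proof}

\begin{theorem}\label{main}
Let $q$ be a power of $p$. Up to isomorphism over $\mathbb F_q$:
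\begin{itemize}
\item[(1)] the number of connected Hopf algebras of dimension $p^n$ is $q^{n^3/8+O(n^2)}$, and so is the number of pointed Hopf algebras of dimension $p^n$;
\item[(2)] the number of finite group schemes of order $p^n$ is $q^{2n^3/27+O(n^2)}$, and so is the number of restricted Lie algebras of dimension $n$.
\end{itemize}
The implied constants do not depend on $p$ or $q$.
\end{theorem}

\begin{proof}
By Proposition \ref{degenerate} and Lemma \ref{chambers}, at most $q^{3n^2}$ sets $\Sigma$ suffice to represent all pointed Hopf algebras of dimension $p^n$. By Theorems \ref{coordinates} and \ref{counting}, each has at most $q^{n^3/8+(C+4)n^2}$ elements, of which at most $q^{2n^3/27+(C+4)n^2}$ are cocommutative. Finite group schemes of order $p^n$ correspond to cocommutative Hopf algebras of dimension $p^n$, and a restricted Lie algebra $\mathfrak g$ is recovered from $u(\mathfrak g)$ as its primitive space. This proves the upper bounds.

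For the lower bounds, we may assume that $n\ge6$. Take $a=\lceil n/2\rceil$ and $b=n-a$, so that $\binom a2\ge b$. The pairs $(\beta,\gamma)$ form a vector space of dimension
\[
a\binom b2+b\binom a2=\frac{ab(n-2)}2=\frac{n^3}8+O(n^2).
\]
The $\gamma_i$ are linearly independent for a proportion at least $\prod_{j\ge1}(1-2^{-j})>1/4$ of the pairs. Proposition \ref{family} now gives the lower bound in (1).

For (2), take $b=\lceil2n/3\rceil$ and $a=n-b$. The choices of $\beta$ give $q^{a\binom b2}=q^{2n^3/27+O(n^2)}$ restricted Lie algebra structures on $U\oplus Y$. Each isomorphism class occurs at most $|\mathrm{GL}_n(\kk)|\le q^{n^2}$ times.
\end{proof}

We return to the setting of \cite{Wa1}. Let $\mathbb K$ be an algebraically closed field of characteristic $p$. A \textbf{family} of Hopf algebras over an affine $\mathbb K$-variety $V$ is given by structure constants that are regular functions on $V$. The isomorphism classes are constructible subsets of $V$; let $e$ be their largest dimension. The \textbf{number of moduli} of a class of Hopf algebras is the maximum of $\dim V-e$ over all families in that class.

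\begin{corollary}\label{moduli}
Over $\mathbb K$, the number of moduli of connected Hopf algebras of dimension $p^n$ is $n^3/8+O(n^2)$, and the same holds for pointed ones. For finite group schemes of order $p^n$ it is $2n^3/27+O(n^2)$.
\end{corollary}

\begin{proof}
The arguments for the lower bounds work over $\mathbb K$. They give families of dimension $n^3/8+O(n^2)$ and $2n^3/27+O(n^2)$ with $e\le n^2$.

For the upper bounds, consider a family of pointed Hopf algebras. A Hopf algebra over $\mathbb K$ is pointed exactly when the regular representation of its dual is triangular in some basis. So pointedness and cocommutativity of all members, as well as the values of $\dim V$ and $e$, are first-order conditions on the coefficients of the polynomials defining the family. By the Lefschetz principle, we may assume that $\mathbb K=\overline{\mathbb F}_p$.

For arbitrarily large $q$, the family is defined over $\mathbb F_q$ and $|V(\mathbb F_q)|\ge q^{\dim V}/2$ by the Lang--Weil estimate \cite{LW}. The isomorphism classes are the fibres of one constructible subset of $V\times V$. Hence each contains at most $cq^e$ points over $\mathbb F_q$, with $c$ independent of $q$. Apply Theorem \ref{main} and let $q$ tend to infinity.
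\end{proof}

\begin{remark}
Applied to group algebras over $\mathbb F_p$, Theorem \ref{main}(2) gives another proof of the bound $p^{2n^3/27+O(n^2)}$ for groups of order $p^n$. For groups, \cite{LQ,SX} go further and determine the quadratic term and the structure of a typical group. We have not proved the analogues of those two results for Hopf algebras. Theorem \ref{main} shows that the algebras $H(\beta,\gamma)$ account for the number of connected Hopf algebras up to a factor $q^{O(n^2)}$, but not that a typical connected Hopf algebra has this form.
\end{remark}

\end{document}
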